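# Point interactions generated by short-range potentials in one-dimensional quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-range limits of $-d^2/dx^2+\lambda V_n$ as functions of the coupling constant $\lambda$, for arbitrary real potentials $V_n$ with shrinking supports. There are two alternatives. Either the limit is a $\delta$-interaction of strength $\alpha\lambda-\beta\lambda^2$ for every $\lambda$, or every limit is the Dirichlet wall outside a null set of couplings. In the second case, penetrable norm resolvent limits occur only on a $\sigma$-porous set. Every regularization of $\delta'$ belongs to this case, and its transmission amplitude is of the order of its range, in a weak $L^1$ sense with respect to $\lambda$. The exceptional couplings can nevertheless have full Hausdorff dimension: a single odd regularization of $\delta'$ produces Kurasov's $\delta'$ potential on a set of dimension one in every interval.

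**Keywords:** point interactions, zero-range limits, $\delta'$ potential, parity, porous sets

## 1. Introduction

Point interactions on the line form a four-parameter family [1]. Calçada, Lunardi, Manzoni and Monteiro [2] derived this family from distribution theory and current conservation. They concluded that a convergent regularization of a point potential must lead to a member of the family, and that no member is odd under parity. Bonin, Lunardi and Manzoni later wrote the interaction term using mean boundary values, and in that formulation odd interactions do exist [3, 4]. The basic non-relativistic example is Kurasov's $\delta'$ potential [5], with connection matrix

$$\Lambda_{\rm K}(\lambda)=\mathrm{diag}\Big(\frac{2+\lambda}{2-\lambda},\ \frac{2-\lambda}{2+\lambda}\Big).\tag{1}$$

These results do not say which members of the family a short-range potential actually produces as its strength varies.

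That question has been studied through particular regularizations. Šeba [6] found an impenetrable wall for $\lambda\delta'$, whereas Christiansen et al. [7] found transmission at isolated couplings. Golovaty and Hryniv [8, 9] settled the self-similar case $\lambda\varepsilon^{-2}V(x/\varepsilon)$. For compactly supported $V$, the limit is the Dirichlet wall except on a discrete set of couplings, where it has a diagonal connection matrix.

Regularizations with several scales are more flexible. Three $\delta$-functions with tuned strengths approximate the $\delta'$-interaction [10, 11], although a common rescaling of the strengths turns the limit into a wall [11]. General point interactions were approximated in [12]. Zolotaryuk and Zolotaryuk [13] made $\lambda\delta'$ transparent at a prescribed $\lambda$ by letting the regularization depend on that value. Zolotaryuk [14] obtained Kurasov's matrices on resonance sets in a space of several intensities. Each of these works assumes a specific form for the potentials.

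Here we make no assumption on shape, size or number of scales, and we do not require the potentials to converge. We prove the following.

- For almost every coupling, the four-parameter family reduces to the $\delta$-interactions and the Dirichlet wall. An explicit criterion decides between them (Theorem 2), and the approach to the wall obeys a bound uniform in the potential (Theorem 1).
- For almost every coupling, any limit is therefore even. This strengthens the conclusion of [2] on regularizations, and it does not depend on how oddness is defined. In particular, no regularization yields (1) on a set of positive measure.
- On any countable set of nonzero couplings, and on a set of dimension one in every interval, the real connection matrices can be prescribed freely, subject to continuity in the second case (Theorem 3).

Several tools are classical: quasi-derivatives [15], the determinant method for boundary values of operator functions [16], the compactness of entire functions with real zeros [17], and Kronecker sets of large Hausdorff measure [18]. The three-$\delta$ step in Section 3 follows [10–12].

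Section 2 contains the classification and its consequences for parity. Section 3 treats the exceptional couplings, and Section 4 discusses the scope of the results.

## 2. Schrödinger's equation with short-range potentials

We set $\hbar=2m=1$ and consider $H_n(\lambda)=-d^2/dx^2+\lambda V_n$ in $L^2(\mathbb R)$. The sequence $V_n$ is called a *regularization* if

- (*i*) $V_n$ is real, integrable and zero outside $I_n=[-\varepsilon_n,\varepsilon_n]$, where $0<\varepsilon_n\le1$ and $\varepsilon_n\to0$;
- (*ii*) $V_n$ does not depend on $\lambda$.

A *limit* means a self-adjoint strong resolvent limit, and a *norm limit* means a norm resolvent limit. Every limit is a point interaction, because $H_n(\lambda)\varphi=-\varphi''$ for large $n$ whenever $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$.

Write $\Phi=(u,u')^T$. A point interaction is either separated, like the Dirichlet wall $H_D$ given by $u(0^\pm)=0$, or non-separated. In the latter case it is an operator $H_\Lambda$ given by $\Phi(0^+)=\Lambda\Phi(0^-)$, with $\Lambda\in e^{i\vartheta}SL(2,\mathbb R)$ [1, 2]. Since the $H_n(\lambda)$ are real, only $\Lambda\in SL(2,\mathbb R)$ can occur in a limit. We put

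$$L(\gamma)=\begin{pmatrix}1&0\\ \gamma&1\end{pmatrix},\qquad U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$

so that $H_{L(\gamma)}$ is the $\delta$-interaction of strength $\gamma$.

For a potential $V$ supported in $I=[-\varepsilon,\varepsilon]$, with $\varepsilon\le1$, define

$$W(x)=\int_{-\varepsilon}^xV,\qquad S=\Big|\int V\Big|+\int_IW^2,\qquad m=\varepsilon+\frac1{1+S}.\tag{2}$$

A subscript $n$ refers to $V_n$. The *transfer matrix* $M(\lambda,z)$ maps $\Phi(-\varepsilon)$ to $\Phi(\varepsilon)$ for solutions of $-u''+\lambda Vu=zu$. The letter $C$ denotes constants that may change from line to line.

### 2.1 Limits of $\delta$ type

**Lemma 1.** *If $\lambda$ is real and $M_n(\lambda,i)\to\Lambda\in SL(2,\mathbb R)$, then $H_\Lambda$ is the norm limit of $H_n(\lambda)$.*

*Proof.* Let $\mu^2=-i$ with $\operatorname{Re}\mu>0$. Let $u_\pm$ be the solutions at energy $i$ that equal $e^{\mp\mu x}$ for $\pm x\ge\varepsilon_n$. Their Cauchy data at both ends of $I_n$ converge to those of the corresponding solutions for $H_\Lambda$. Their Wronskian has a nonzero limit, since $i$ is not an eigenvalue of $H_\Lambda$. A matrix in $SL(2,\mathbb R)$ preserves $\operatorname{Im}(\bar uu')$, so

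$$\int_{I_n}|u_\pm|^2=-\operatorname{Im}(\bar u_\pm u_\pm')\Big|_{-\varepsilon_n}^{\varepsilon_n}\longrightarrow0 .$$

The resolvent kernel is $u_-(\min(x,y))\,u_+(\max(x,y))$ divided by the Wronskian. Its $L^2$ norm over the region where $x$ or $y$ lies in $I_n$ therefore tends to zero. In each remaining quadrant it is the free kernel plus a convergent multiple of $e^{-\mu|x|-\mu|y|}$. Hence the resolvents converge in Hilbert–Schmidt norm. ∎

The vector $Y=(u,\,u'-\lambda Wu)^T$ satisfies

$$Y'=\begin{pmatrix}\lambda W&1\\-z-\lambda^2W^2&-\lambda W\end{pmatrix}Y.\tag{3}$$

**Lemma 2.** *Suppose that $\int V_n\to\alpha$ and $\int_{I_n}W_n^2\to\beta$, with both limits finite. Then $M_n(\lambda,i)\to L(\alpha\lambda-\beta\lambda^2)$, locally uniformly in $\lambda$.*

*Proof.* By the Cauchy–Schwarz inequality, $\int_{I_n}|W_n|\to0$. Thus all terms of the matrix in (3) tend to zero in $L^1(I_n)$, except $-\lambda^2W_n^2$, which is bounded there. By Gronwall's inequality, the fundamental matrix across $I_n$ tends to $L(-\beta\lambda^2)$. At the left end $Y=\Phi$, and at the right end $\Phi=L(\lambda\int V_n)Y$. ∎

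The quadratic term is the one that appears in Šeba's renormalized dipole [6].

### 2.2 A uniform bound on transmission

For $1\le\kappa\le3$, equip $H^1(\mathbb R)$ with the norm $\|u\|_\kappa^2=\int(|u'|^2+\kappa^2|u|^2)$. The form $\int Vu\bar v$ defines a compact self-adjoint operator $T$ on this space. Except for a discrete set of real $\lambda$, the Green function of $H(\lambda)+\kappa^2$ exists and equals

$$G_\lambda(\cdot,y)=(1+\lambda T)^{-1}e_y,\qquad e_y(x)=\frac{e^{-\kappa|x-y|}}{2\kappa}.$$

The key estimate concerns the imaginary coupling $\lambda=i$.

**Lemma 3.** *There is an absolute constant $C$ such that $|G_i(x,y)|\le Cm$ for all $x,y\in I$.*

*Proof.* By continuity we may take $y$ in the interior of $I$. Put $u=G_i(\cdot,y)$ and $q=|u(y)|$. Testing the equation with $u$ gives $\|u\|_\kappa^2=\operatorname{Re}u(y)\le q$. Since $2q^2\le\|u\|_\kappa^2$, we have $q\le1/2$. Moreover,

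$$|u(x)-u(y)|\le(2\varepsilon q)^{1/2},\qquad x\in I.$$

If $q\le8\varepsilon$, then $|u|\le12\varepsilon$ on $I$, and we are done.

If $q>8\varepsilon$, then $q/2\le|u|\le3q/2$ on $I$. Hence $w=u'/u$ satisfies $\int_I|w|^2\le4/q$. Also $w(\pm\varepsilon)=\mp\kappa$, because $u$ decays outside $I$. Integrating the Riccati equation $w'+w^2=\kappa^2+iV-\delta_y/u(y)$ gives

$$iW(x)=w(x)-\kappa+\int_{-\varepsilon}^x(w^2-\kappa^2)+\frac{\mathbf 1_{x>y}}{u(y)}.$$

Therefore $|W|\le|w|+C/q$ on $I$, and $|\int V|\le C/q$. It follows that

$$1+S\le \frac Cq+\frac{C\varepsilon}{q^2}\le \frac Cq .$$

Thus $|u|\le3q/2\le C/(1+S)$ on $I$. ∎

Let $d\omega=d\lambda/[\pi(1+\lambda^2)]$, and let $t(k,\lambda)$ be the transmission amplitude at energy $k^2>0$.

**Theorem 1.** *For every real integrable $V$ supported in $I$ and every $\eta>0$,*

$$\omega\Big\{\lambda:\ \min(1,|\lambda|)\,\big\|(H(\lambda)+1)^{-1}-(H_D+1)^{-1}\big\|>\eta\Big\}\le\frac{Cm}{\eta},\tag{4}$$

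$$\omega\big\{\lambda:\ |\lambda\,t(k,\lambda)|>\eta\big\}\le\frac{C_km}{\eta}.\tag{5}$$

*Here $C$ is absolute and $C_k$ depends only on $k$.*

*Proof.* Take $\kappa=1$. Let $\hat x$ be the point of $I$ nearest to $x$, and put $d(x)=|x-\hat x|$. In $H^1$, the orthogonal complement of the functions vanishing on $I$ is

$$\mathcal H=\{u:\ u(x)=u(\hat x)e^{-d(x)}\}.$$

The operator $T$ annihilates the functions vanishing on $I$, so it leaves $\mathcal H$ invariant. Consequently

$$(H(\lambda)+1)^{-1}=R_{\rm out}+F(\lambda),\qquad F(\lambda)=J(1+\lambda T)^{-1}J^* .$$

Here $R_{\rm out}$ is the Dirichlet resolvent of $\mathbb R\setminus I$, extended by zero, and $J:\mathcal H\to L^2$ is the embedding. The kernel of $F(\lambda)$ is $G_\lambda(\hat x,\hat y)e^{-d(x)-d(y)}$. In particular, $J$ is Hilbert–Schmidt, with $\|J\|_{HS}^2=\varepsilon+\frac12$. Lemma 3 gives

$$|\operatorname{tr}F(i)|+\|F(i)\|_{HS}\le Cm.\tag{6}$$

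Put $A(\lambda)=-i\lambda F(\lambda)/\eta$, an analytic function with values in the trace class. For $\operatorname{Im}\lambda>0$ we have $A+A^*\ge0$, because $\operatorname{Im}[\lambda/(1+\lambda\tau)]>0$ for real $\tau$. Hence

$$1\le|\det(1+A)|^2=\det(1+A+A^*+A^*A)\le\exp\big(2\operatorname{Re}\operatorname{tr}A+\|A\|_{HS}^2\big).$$

So $h=\log|\det(1+A)|$ is a nonnegative harmonic function in the upper half-plane. It extends continuously to the real axis outside a discrete set. There $F$ is self-adjoint, and so

$$2h(\lambda)\ge\log\big(1+\lambda^2\|F(\lambda)\|^2/\eta^2\big).$$

The Herglotz representation gives $\int h\,d\omega\le h(i)$. Using (6), we obtain

$$\omega\{\lambda:\ |\lambda|\,\|F(\lambda)\|>\eta\}\le\min\Big(1,\ \frac{Cm}{\eta}+\frac{Cm^2}{\eta^2}\Big)\le\frac{Cm}{\eta}.\tag{7}$$

The kernel of $(H_D+1)^{-1}-R_{\rm out}$ is

$$\tfrac12e^{-d(x)-d(y)}\big(e^{-|\hat x-\hat y|}-e^{-|\hat x|-|\hat y|}\big),$$

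so this operator has norm at most $3\varepsilon$. For $\eta>6\varepsilon$, (4) follows from (7). For $\eta\le6\varepsilon$, it holds trivially with $C\ge6$.

To prove (5), let $\psi$ be the scattering solution incident from the left. Fix a smooth compactly supported $\chi$ equal to $1$ on $[-1,1]$, and put $v=(H(\lambda)+1)\chi\psi$. The reflection and transmission amplitudes have modulus at most one, so

$$\|v\|\le(k^2+1)\|\psi\|_{L^2(I)}+C_k .$$

On $I$ we have $\psi=Fv$. Since $Fv\in\mathcal H$, this gives

$$\|\psi\|_{L^2(I)}^2+\tfrac12|t|^2\le\|F\|^2\|v\|^2 .$$

If $(k^2+1)\|F\|\le1/2$, these two inequalities yield $|t|\le C_k\|F\|$. Otherwise the same bound follows from $|t|\le1$. Now (7) implies (5). ∎

### 2.3 The classification

A set $B\subset\mathbb R$ is *porous at $x$* if there is $c>0$ such that, for arbitrarily small $r$, the interval $(x-r,x+r)$ contains an interval of length $cr$ disjoint from $B$. A set is *$\sigma$-porous* if it is a countable union of sets that are porous at each of their points. Such sets are null and of first category, and the converse is false [19].

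**Lemma 4.** *Let $p_n(\lambda)=\prod_j(1+\tau_{nj}\lambda)$, with $\tau_{nj}$ real and $\sum_j|\tau_{nj}|<\infty$. Suppose that $|p_n(i)|\to\infty$. Then, for each $b>0$, the set*

$$B=\{\lambda\in\mathbb R:\ e^{-b}\le|p_n(\lambda)|\le e^b\ \text{ for all }n\}$$

*is porous at each of its points.*

*Proof.* Suppose that $B$ is not porous at some $x\in B$. We may discard the finitely many constant $p_n$. Write

$$\frac{p_n(x+h)}{p_n(x)}=\prod_j(1+s_{nj}h),\qquad A_n=\sum_js_{nj},\qquad r_n^{-2}=\sum_js_{nj}^2,$$

where the $s_{nj}=\tau_{nj}/(1+\tau_{nj}x)$ are real. We use $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ for complex $w$, and $|\log(1+w)-w|\le w^2$ for real $|w|\le1/2$. They give

$$\Big|\frac{p_n(x+h)}{p_n(x)}\Big|\le\exp\Big(|A_nh|+\frac{|h|^2}{2r_n^2}\Big),\qquad h\in\mathbb C,\tag{8}$$

$$|A_nh|\le2b+\tfrac14\qquad\text{if }x+h\in B\text{ and }|h|\le r_n/2.\tag{9}$$

Assume first that $\inf r_n>0$. Since $x$ is not isolated in $B$, (9) shows that $A_n$ is bounded. Then (8) bounds $p_n(i)$, a contradiction.

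Hence $r_n\to0$ along a subsequence. As $B$ is not porous at $x$, the sets $(B-x)/r_n$ eventually meet any given open interval. A point of $(1/4,1/2)$, inserted in (9), shows that $r_nA_n$ is bounded. By (8), the functions $P_n(h)=p_n(x+r_nh)/p_n(x)$ form a normal family.

Any limit $P$ is entire and satisfies $e^{-2b}\le P\le e^{2b}$ on the real axis. At real points other than zeros we have $(\log|P_n|)''\le0$, and $(\log|P_n|)''(0)=-1$. Thus $\log P$ is bounded and concave on $\mathbb R$, hence constant. This contradicts $(\log P)''(0)=-1$. ∎

**Theorem 2.** *Let $V_n$ be any regularization.*

- *(a) Suppose that $\int V_n\to\alpha$ and $\int_{I_n}W_n^2\to\beta$, with both limits finite. Then, for every real $\lambda$, the norm limit of $H_n(\lambda)$ is the $\delta$-interaction of strength $\alpha\lambda-\beta\lambda^2$.*
- *(b) In every other case, the couplings for which $H_n(\lambda)$ has a limit different from $H_D$ form a null set. The couplings for which it has a non-separated norm limit form a $\sigma$-porous set.*

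*Proof.* Part (a) follows from Lemmas 1 and 2.

For (b), suppose first that $S_n$ is bounded. Then the pair $(\int V_n,\int_{I_n}W_n^2)$ has two distinct accumulation points $(\alpha,\beta)$ and $(\alpha',\beta')$. By (a), a limit can exist only if $\alpha\lambda-\beta\lambda^2=\alpha'\lambda-\beta'\lambda^2$. This leaves at most two couplings.

If $S_n$ is unbounded, pass to a subsequence with $m_n\to0$. By (4), a further subsequence has norm limit $H_D$ for almost every $\lambda$. This proves the first assertion.

For the second, fix $\kappa\in\{1,2,3\}$. Consider the solution at energy $-\kappa^2$ that equals $e^{\kappa x}$ to the left of $I_n$. Let $p_n(\lambda)$ be its coefficient of $e^{\kappa x}$ to the right of $I_n$. The $j$-th term of its Volterra series is bounded by $(C|\lambda|\,\|V_n\|_1)^j/(j^j\,j!)$. Hence $p_n$ is entire of order at most $1/2$, and $p_n(0)=1$. Its zeros are real, because $1+\lambda T$ is invertible for non-real $\lambda$. By Hadamard's theorem, $p_n$ is a product of the kind used in Lemma 4.

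The Green function satisfies

$$G_\lambda(x,y)=\frac{e^{\kappa(x-y)}}{2\kappa\,p_n(\lambda)},\qquad x\le-\varepsilon_n,\quad y\ge\varepsilon_n.\tag{10}$$

Lemma 3 therefore gives $|p_n(i)|\ge1/(Cm_n)\to\infty$.

Now let $H_\Lambda$ be a norm limit at the coupling $\lambda$. It has at most two negative eigenvalues, so $-\kappa^2$ is in its resolvent set for one of the three values of $\kappa$. The resolvents at $-\kappa^2$ then converge in norm. For $x<0<y$, the limiting kernel is a nonzero multiple of $e^{\kappa(x-y)}$. By (10), $p_n(\lambda)$ has a finite nonzero limit.

Thus $e^{-b}\le|p_n(\lambda)|\le e^b$ for all $n\ge N$, for some integers $b$ and $N$. Apply Lemma 4 to each of the countably many triples $(\kappa,b,N)$. ∎

**Corollary 1.** *Let a regularization converge to a distribution $f$ that is not a multiple of $\delta$, for instance $f=\delta'$. Then case (b) holds, and (4) and (5) hold with $m_n=O(\varepsilon_n)$.*

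*Proof.* Choose a test function with $\langle f,\varphi\rangle\ne\varphi(0)\langle f,1\rangle$. Then

$$\int_{I_n}W_n\varphi'=\varphi(\varepsilon_n)\int V_n-\int V_n\varphi$$

has a nonzero limit. By the Cauchy–Schwarz inequality, $S_n\ge c/\varepsilon_n$ for large $n$, with $c>0$. ∎

Šeba's conclusion that $\delta'$ is impenetrable is therefore correct for every regularization, in the sense of convergence in measure with respect to $\lambda$.

**Remark.** The support condition can be weakened to $\int_{|x|>r}|V_n|\to0$ for every $r>0$. This covers the non-compactly supported profiles of [9].

To see this, choose $\varepsilon_n\to0$ so slowly that the tail $\tilde V_n$ outside $I_n$ tends to zero in $L^1$. Let $G$ be the resolvent kernel at $z=i$ of the truncated operator. In each quadrant outside $I_n$, it differs from the Dirichlet kernel by a multiple of $e^{-\mu d(x)-\mu d(y)}$. These multiples are uniformly bounded, since both resolvents have norm at most one. Hence, for $x,y\notin I_n$,

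$$|G(x,y)|\le C,\qquad \|G(\cdot,y)\|^2=\operatorname{Im}G(y,y)\le C.$$

By the symmetrized resolvent formula, the tail changes the resolvent by $O(|\lambda|\,\|\tilde V_n\|_1)$ in norm. Theorem 2 thus applies, with $\alpha$ and $\beta$ computed from the truncated potentials.

### 2.4 Consequences for parity

Reflecting a potential replaces its transfer matrix $M$ by $\sigma_3M^{-1}\sigma_3$. The limits of an odd regularization must therefore satisfy

$$\Lambda(-\lambda)=\sigma_3\Lambda(\lambda)^{-1}\sigma_3.\tag{11}$$

Kurasov's family (1) obeys (11), so symmetry does not exclude it. Theorem 2 does, because both $H_D$ and the $\delta$-interactions commute with parity.

**Corollary 2.** *For any regularization, the couplings with a limit that is not even form a null set. Those with a non-separated norm limit that is not even form a $\sigma$-porous set. In particular, (1) cannot be the limit on a set of positive measure, nor the norm limit on a set that is not $\sigma$-porous.*

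For odd $V_n$ we also have $\alpha=0$ in case (a). Outside a null set, reversing the sign of an odd potential then leaves any limit unchanged.

## 3. Point interactions at exceptional couplings

We now show that the exceptional sets of Theorem 2 can be dense and of full dimension, and that they can carry arbitrary real connection matrices.

Put $\theta_g(\lambda)=(g\lambda^2-1/4)^{1/2}$. A compact set $K=-K\subset\mathbb R\setminus\{0\}$ is called *tunable* if, for some $g>0$ with $g\lambda^2>1/4$ on $K$, the following holds. For every even continuous $\phi:K\to\mathbb R$ and every $\eta>0$, there is $N>0$ such that

$$\operatorname{dist}\big(N\theta_g(\lambda)-\phi(\lambda),\,2\pi\mathbb Z\big)<\eta\qquad\text{on }K.\tag{12}$$

This is the Kronecker property for $\theta_g(K)$. By Tietze's theorem it passes to symmetric compact subsets. Taking $\phi=-\theta_g$ shows that $K$ contains no interval, so $K$ is totally disconnected.

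**Lemma 5.** *Every finite symmetric subset of $\mathbb R\setminus\{0\}$ is tunable. There are also tunable sets $K_1\subset K_2\subset\cdots$ whose union $E_*$ has Hausdorff dimension one in every interval.*

*Proof.* For distinct positive $\lambda_j$, the functions $g\mapsto\theta_g(\lambda_j)$ have distinct branch points. They are therefore linearly independent. By analyticity, their values are rationally independent for all but countably many admissible $g$. Kronecker's theorem then gives (12).

For the second claim, list the pairs $(g_n,\phi_n)$ made of a positive integer and a rational polynomial, with each pair occurring infinitely often. Put

$$a_n=\frac1{n\sqrt{g_n}},\qquad b=24\pi,\qquad a_0=N_0=1.$$

On $O_n=\{\lambda:\ g_n^{-1/2}<\lambda<n\}$ we have $\sqrt{g_n}\le\theta_{g_n}'\le\frac2{\sqrt3}\sqrt{g_n}$. Choose $N_n$ so large that the derivative of $N_n\theta_{g_n}-\phi_n$ on $O_n$ lies between $\frac12N_n\sqrt{g_n}$ and $2N_n\sqrt{g_n}$, and that

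$$N_n\ge\Big(\frac{4bN_{n-1}}{a_{n-1}a_n}\Big)^n.\tag{13}$$

Let $E_n$ consist of the $\lambda>0$ outside $O_n$, together with the $\lambda\in O_n$ for which $N_n\theta_{g_n}-\phi_n$ is within $1/n$ of $2\pi\mathbb Z$. Define

$$K_j=\{\lambda:\ 1/j\le|\lambda|\le j,\ \ |\lambda|\in E_n\text{ for all }n\ge j\}.$$

These sets are compact and increasing. By Weierstrass approximation, $K_j$ is tunable with $g=4j^2$.

Every interval of length $b/N_n$ in $(0,\infty)$ contains a closed interval of length $a_n/N_n$ inside $E_n$. Indeed, a piece of at least one third of its length lies entirely outside $O_n$ or entirely inside it. In the second case the phase increases by at least $4\pi$ on that piece.

Fix any compact interval in $(0,\infty)$, and start at a sufficiently large level $j$. Inside each interval of level $n-1$, select

$$r_n=\Big\lfloor \frac{a_{n-1}N_n}{2bN_{n-1}}\Big\rfloor$$

such subintervals of $E_n$, separated by gaps of at least $b/N_n$. The resulting Cantor set lies in $K_j$. By the standard estimate for this construction [20, Example 4.6], its dimension is at least

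$$\liminf_{n}\frac{\log(r_{j+1}\cdots r_{n-1})}{-\log(r_nb/N_n)}.$$

By (13), both $\log r_{n-1}$ and the denominator are $(1+o(1))\log N_{n-1}$. The dimension is therefore one. ∎

Fix a tunable set $K$. Let $\mathcal A_\ell$ be the class of continuous maps $X:K\to SL(2,\mathbb C)$ with the following property. For every $\eta>0$, there is a real smooth potential $V$, compactly supported in an open interval of length less than $\ell+\eta$, such that

- $\|V\|_{H^{-2}}<\eta$;
- the transfer matrix of $\lambda V$ across that interval, at $z=i$, is within $\eta$ of $X(\lambda)$ on $K$.

Placing potentials side by side gives $\mathcal A_\ell\mathcal A_{\ell'}\subset\mathcal A_{\ell+\ell'}$. If $X_j\in\mathcal A_{\ell_j}$ converges uniformly to $X$ and $\ell_j\to\ell$, then $X\in\mathcal A_\ell$.

We also need to compare the energies $0$ and $i$, for a real potential that may include $\delta$-functions. Let $\Psi_z$ be the fundamental matrix at energy $z$, and let $(u_1,u_2)$ be the first row of $\Psi_0$. Then $Z=\Psi_0^{-1}\Psi_i$ solves $Z'=-i(-u_2,u_1)^T(u_1,u_2)Z$. Hence the transfer matrices satisfy

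$$\|M(\lambda,0)^{-1}M(\lambda,i)-1\|\le e^Q-1,\qquad Q=\int(u_1^2+u_2^2),\tag{14}$$

where the integral is over the interval concerned.

**Lemma 6.** *Every continuous $\Lambda:K\to SL(2,\mathbb R)$ belongs to $\mathcal A_0$.*

*Proof.* **Step 1: potentials quadratic in $\lambda$.** Let $\rho\ge0$ be integrable on an interval of length $\ell$. We claim that the transfer matrix of $-u''-\lambda^2\rho u=iu$ belongs to $\mathcal A_\ell$.

By approximation in $L^1$, we may assume that $\sqrt\rho$ is smooth and compactly supported. Take $W_j=\sqrt{2\rho}\,\sin jx$ and $V_j=W_j'$. Then $V_j\to0$ in $H^{-2}$. The coefficients in (3) are bounded, and their primitives converge uniformly to those of

$$\begin{pmatrix}0&1\\-i-\lambda^2\rho&0\end{pmatrix}.$$

Integration by parts and Gronwall's inequality give convergence of the transfer matrices, uniformly on $K$.

**Step 2: $L(\gamma)\in\mathcal A_0$ for every even continuous $\gamma$.** Apply Step 1 to

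$$\rho=g/y^2,\qquad y=|x|+\ell e^{-N},\qquad |x|\le\ell(1-e^{-N}).$$

On the left half put $\xi=\log(\ell/y)\in[0,N]$. At zero energy, the vector $e^{\xi/2}(u,yu')^T$ evolves in $\xi$ with the constant generator

$$X=\begin{pmatrix}1/2&1\\-g\lambda^2&-1/2\end{pmatrix},\qquad e^{\xi X}=\cos\xi\theta_g+\frac{\sin\xi\theta_g}{\theta_g}\,X.$$

The transfer matrix of the left half is therefore $De^{NX}\Delta$, where $D$ is diagonal and $\Delta=\mathrm{diag}(1,\ell)$. The right half is its mirror image. Since $D$ commutes with $\sigma_3$, it cancels, and

$$M(\lambda,0)=\Delta^{-1}\sigma_3e^{-NX}\sigma_3e^{NX}\Delta .$$

By (12), we can choose $N$ so that, uniformly on $K$,

$$N\theta_g=-\frac{\ell\gamma\theta_g}{2g\lambda^2}+O(\ell^2)\pmod{2\pi}.$$

Then

$$\sigma_3e^{-NX}\sigma_3e^{NX}=1-\frac{\ell\gamma}{2g\lambda^2}\begin{pmatrix}0&2\\-2g\lambda^2&0\end{pmatrix}+O(\ell^2),$$

so $M(\lambda,0)=L(\gamma)+O(\ell)$.

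The matrices $e^{\xi X}$ are uniformly bounded. Hence $u_1$ and $u_2$ are bounded on the left half, independently of $N$ and $\ell\le1$. The same holds on the right half, starting from the bounded data at the right end. Thus $Q=O(\ell)$, and (14) gives $M(\lambda,i)=L(\gamma)+O(\ell)$. Now let $\ell\to0$.

**Step 3: three $\delta$-functions.** Let $\mathcal C$ be either the even continuous real functions on $K$ or all continuous real functions on $K$. Suppose that $L(\gamma)\in\mathcal A_0$ for all $\gamma\in\mathcal C$. We show that $\mathcal A_0$ contains every matrix $\Lambda=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant one with entries in $\mathcal C$.

If $b$ has no zeros, set

$$\gamma_1=\frac{a+1}b-\frac1\ell,\qquad\gamma_2=\frac{b-2\ell}{\ell^2},\qquad\gamma_3=\frac{d+1}b-\frac1\ell .$$

Direct multiplication gives $L(\gamma_3)U(\ell)L(\gamma_2)U(\ell)L(\gamma_1)=\Lambda$. This is the zero-energy transfer matrix of three $\delta$-functions with spacing $\ell$. The corresponding matrix at $z=i$ belongs to $\mathcal A_{2\ell}$.

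A zero-energy solution with initial data $(u_0,u_0')$ is piecewise linear. Its values at the three points are

$$u_0,\qquad \ell\Big(u_0'+\frac{a+1}{b}u_0\Big),\qquad au_0+bu_0'.$$

Thus $Q=O(\ell)$. By (14), letting $\ell\to0$ gives $\Lambda\in\mathcal A_0$.

In general, $a$ and $b$ have no common zero. Since $K$ is totally disconnected, there is a locally constant $s\in\mathcal C$, with values in $\{1,2\}$, such that $as+b$ has no zeros. The previous case then applies to both factors of $\Lambda=(\Lambda U(s))\,U(-s)$.

**Step 4: odd dependence on $\lambda$.** By Steps 2 and 3, $\mathcal A_0$ contains every even continuous map into $SL(2,\mathbb R)$.

Let $h>0$ be even and continuous, and let $s\ne0$. A narrow smooth bump of constant sign and integral $s$ has $H^{-2}$ norm $O(|s|)$. By Lemma 2, its transfer matrix is close to $L(s\lambda)$. With $\tau=(h/|s|)^{1/2}$ and $D=\mathrm{diag}(\tau,1/\tau)$, we have $D^{\pm1}\in\mathcal A_0$ and

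$$D^{-1}L(s\lambda)D=L(\lambda h\operatorname{sgn}s).$$

Since $|s|$ can be arbitrarily small, $L(\pm\lambda h)\in\mathcal A_0$.

As $0\notin K$, every continuous real function on $K$ has the form $\gamma_0+\lambda h_1-\lambda h_2$, with $\gamma_0$ even and $h_1,h_2$ even and positive. So $L(\gamma)\in\mathcal A_0$ for all continuous $\gamma$. A second application of Step 3 completes the proof. ∎

**Theorem 3.** *Let $E$ be the union of tunable sets $K_1\subset K_2\subset\cdots$, and let $\Lambda:E\to SL(2,\mathbb R)$ be continuous on each $K_j$. Let $f$ be any real distribution supported at the origin. Then there is a smooth regularization $V_n\to f$ such that $H_{\Lambda(\lambda)}$ is the norm limit of $H_n(\lambda)$ for every $\lambda\in E$. If $f$ is odd and (11) holds, the $V_n$ can be chosen odd.*

*Proof.* The distribution $f$ is a finite combination of $\delta$ and its derivatives. Using central differences, choose finite combinations $f_n$ of $\delta$-functions at interior points of $I_n$ such that $f_n\to f$.

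Fix $n$ and apply Lemma 6 on $K_n$. Replace each term $s\delta(x-x_0)$ of $f_n$ by a narrow bump of integral $s$, followed immediately by a potential that approximates $L(-s\lambda)$. At one further point of $I_n$, insert a potential that approximates $\Lambda$.

As the widths and errors tend to zero, the total potential tends to $f_n$ in $H^{-2}$. Its transfer matrix tends, uniformly on $K_n$, to $\Lambda$ multiplied on both sides by free transfer matrices of total length $2\varepsilon_n$. Choose $V_n$ so that both errors are less than $1/n$. Then $V_n\to f$, and $M_n(\lambda,i)\to\Lambda(\lambda)$ for each $\lambda\in E$. Lemma 1 gives the norm limit.

If $f$ is odd, take $f_n$ odd. Carry out the construction on $[-\varepsilon_n,0]$ only, with target $\Lambda(\lambda)$ for $\lambda>0$ and the identity for $\lambda<0$. Extend the resulting potential as an odd function. If $M_n^-$ is the transfer matrix of the left half, then

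$$M_n(\lambda,i)=\sigma_3M_n^-(-\lambda,i)^{-1}\sigma_3\,M_n^-(\lambda,i).$$

This tends to $\Lambda(\lambda)$ for $\lambda>0$. By (11), it does so for $\lambda<0$ as well. ∎

**Corollary 3.**

- *(a) Assign an arbitrary matrix in $SL(2,\mathbb R)$ to each point of a countable set of nonzero couplings. Then one smooth regularization of $\delta'$ has all the corresponding interactions as norm limits.*
- *(b) There is an odd smooth regularization of $\delta'$ whose norm limit is Kurasov's interaction (1) for every $\lambda\in E_*\setminus\{\pm2\}$. This set has Hausdorff dimension one in every interval.*

*Proof.* For (a), symmetrize the set, extend the assignment arbitrarily, and exhaust the set by finite symmetric subsets. For (b), remove from the sets $K_j$ of Lemma 5 the open $1/j$-neighborhoods of $\pm2$. In both cases, apply Lemma 5 and Theorem 3. ∎

## 4. Concluding remarks

For almost every coupling, a local short-range potential can produce only a $\delta$-interaction or the Dirichlet wall. Theorem 2 gives a necessary and sufficient condition for the first alternative. The discrete resonance sets of [7–9] reflect self-similarity. For general regularizations, the couplings at which $\delta'$ has a penetrable norm limit always form a $\sigma$-porous set, but this set can be dense and of dimension one. No bound on the Hausdorff dimension can improve Theorem 2.

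Linearity in $\lambda$ is essential. For the supersymmetric potential $\lambda W_n'+\lambda^2W_n^2$, the term $-\lambda^2W^2$ disappears from (3). Smooth nonnegative $W_n\to\delta$ with shrinking supports then give $\mathrm{diag}(e^\lambda,e^{-\lambda})$ for every $\lambda$. This is the equation obeyed by one component of a Dirac spinor in a pseudoscalar potential. The odd relativistic interactions of [3, 4] are therefore consistent with Corollary 2.

Two questions remain open. We have not characterized exactly which $\sigma$-porous sets occur as sets of penetrable couplings. For separated limits other than the Dirichlet wall, we have shown only that the corresponding couplings form a null set.
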